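\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title{Minimal Darboux transformations of arbitrary order and their ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the ends created by any number of minimal Darboux transformations, allowing repeated parameters and umbilics of the seed. This extends the criterion of Takeshita and Yasumoto for two distinct parameters at umbilic-free points. One rational function, which interpolates the initial values, gives both the normal of the iterated transform and the exact multiplicity of its end. From the catenoid we obtain complete surfaces of finite total curvature whose non-embedded ends have any prescribed odd multiplicities. Conversely, consider a complete minimal surface of finite total curvature with embedded ends, not all planar. If its Hopf differential has no zeros on the compactification, we prove that it is an iterated transform of the catenoid. Such a surface with $N$ planar ends has Morse index $2N+1$ and nullity~3.
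\end{abstract}

\section{Introduction}
A Darboux transformation produces a new isothermic surface from a given one, called the seed. It depends on a real parameter and an initial value. Bianchi~\cite{Bianchi} showed that two transformations with different parameters can be combined algebraically, and Cho, Leschke and Ogata~\cite{CLO} treated coinciding parameters by a limiting procedure.

The Darboux transformations between minimal surfaces are of particular interest because they add planar ends. Corro, Ferreira and Tenenblat~\cite{CFT} used them to attach such ends to the catenoid and the Enneper surface. They are governed by a Riccati equation for the Gauss map, due to Mart\'inez, Roitman and Tenenblat~\cite{MRT}; see also Hertrich-Jeromin and Honda~\cite{HH}, and Raujouan, Schmitt and Ziefle~\cite{RSZ} for a description by dressing. By~\cite[Theorems 3.5 and 3.6]{MRT}, an end created by one transformation is embedded over a non-umbilic point and non-embedded over an umbilic. Recently, Takeshita and Yasumoto~\cite{TY} analyzed two transformations with distinct parameters. They proved that, away from umbilics, the ends appear where the two transformed Gauss maps agree. The multiplicity is 3 if the Gauss map of the seed has the same value there, and 1 otherwise. They counted these ends for the catenoid and left the case of equal parameters open. Here we solve the problem for any number $n$ of transformations, for arbitrary nonzero real parameters, and at every point of the seed.

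The answer is given by rational interpolation (Theorem~\ref{thm:main}). Let $g$ be the Gauss map of the seed, and let $g^i$ be its transform with parameter $t_i$. At a point $p$, we interpolate the values $g^i(p)$ at the nodes $t_i$ by a quotient $R_p$ of polynomials of least possible degree $d$. Repeated parameters correspond to multiple nodes. The Gauss map of the iterated transform then takes the value $R_p(0)$, and the behavior of the surface is determined by $r=n-2d$ and $R_p(\infty)$ as in Table~\ref{tab:ends}. The criterion of~\cite{TY} is the case $n=2$, $t_1\ne t_2$, $m=0$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
 & $R_p(\infty)=g(p)$ & $R_p(\infty)\ne g(p)$\\ \hline
$r=0$ & regular point & does not occur\\
$r=1$ & end of multiplicity $m+1$ & branch point of order $m$ (regular if $m=0$)\\
$r\ge2$ & end of multiplicity $(m+2)r-1$ & end of multiplicity $(m+2)(r-2)+1$
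\end{tabular}
\caption{The iterated transform over a point where the Hopf differential of the seed vanishes to order $m\ge0$. All the ends are complete and planar.}
\label{tab:ends}
\end{table}

We then turn to the catenoid. Its closed iterated transforms are complete and have finite total curvature. Their planar ends are read off from one polynomial (Proposition~\ref{prop:global}), and every finite list of odd multiplicities occurs (Theorem~\ref{thm:realize}). Among surfaces with embedded ends, not all planar, these transforms are characterized by the absence of zeros of the Hopf differential, with no assumption on the genus or the number of ends (Theorem~\ref{thm:classify}). We also compute the index and nullity of all surfaces in this class (Theorem~\ref{thm:index}).

Several tools come from the theory of Schr\"odinger operators, which are attached to minimal surfaces through the Schwarzian derivative of the Gauss map, as in~\cite{RSZ}. The Wronskian formula for iterated transformations is Crum's~\cite{Crum}. The triangular vanishing orders in Corollary~\ref{cor:odd} are familiar from~\cite{AM,DG}. The potentials belonging to the catenoid are those of Berest and Lutsenko~\cite{BL}, and their characterization by trivial monodromy is known~\cite{Berest,CFV}. We include proofs of the forms of these facts that we use.

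The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation and linearizes the Riccati equation. Section~\ref{sec:super} establishes the general superposition principle and determines the ends. Section~\ref{sec:examples} contains the examples and the global results.

\section{Preliminaries}\label{sec:prelim}
In this section, we collect the facts on ends and on a single minimal Darboux transformation that are needed later. Our normalizations agree with those of~\cite{TY}.

\subsection{Minimal surfaces and their ends}
Let $z$ be a local coordinate on a Riemann surface, and denote $d/dz$ by a prime or by $\partial$. A nonplanar minimal surface with Gauss map $g$ and Hopf differential $Q=\frac12q\,dz^2$ is given by
\begin{equation}\label{eq:weier}
f=\operatorname{Re}\int\Phi,\qquad
\Phi=\frac12\bigl(1-g^2,\ii(1+g^2),2g\bigr)\eta,\qquad
\eta=h\,dz,\quad h=-\frac q{g'}.
\end{equation}
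Its unit normal is $\nu=(2\operatorname{Re}g,2\operatorname{Im}g,|g|^2-1)/(1+|g|^2)$, and its umbilics are the zeros of $q$. A rotation of $\R^3$ preserves $Q$ and changes $g$ by a M\"obius transformation. We write $\deg_pg$ for the local degree at $p$ of $g$ as a map to $\mathbb{CP}^1$.

\begin{lemma}[cf.~\cite{JM,MRT,TY}]\label{lem:local}
Let $g$ be meromorphic and $q$ holomorphic near $p$, with $m=\ord_pq$. Assume that $f$ is single-valued on a punctured neighborhood of $p$.
\begin{enumerate}
\item[(i)] If $\deg_pg\le m+1$, then $p$ is a branch point of order $m+1-\deg_pg$, where order $0$ means a regular point.
\item[(ii)] If $\deg_pg\ge m+3$, then $p$ is a complete planar end of multiplicity $\deg_pg-m-2$, and $\Res_p\Phi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rotate so that $g(p)=0$. Then $\ord_p\eta=m+1-\deg_pg$, and $g\eta$ and $g^2\eta$ are holomorphic at $p$. The line element is $(1+|g|^2)|\eta|/2$, which gives (i) and the completeness in (ii). The components of $f$ satisfy
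\[
f_1+\ii f_2=\frac12\left(\overline{\int\eta}-\int g^2\eta\right),\qquad f_3=\operatorname{Re}\int g\eta.
\]
Hence $\Res_p\eta=0$, the height $f_3$ is bounded, and in case (ii) the primitive of $\eta$ has a pole of order $\deg_pg-m-2$.
\end{proof}

A complete oriented minimal surface of finite total curvature is defined on a compact Riemann surface $\overline\Sigma$ with finitely many punctures. The data $g,\eta$ extend meromorphically to $\overline\Sigma$, and the total curvature is $-4\pi\deg g$~\cite{Osserman}. An end $p$ is embedded exactly when its multiplicity is~1~\cite{JM}. With $g(p)=0$, this means that $\eta$ has a double pole, so that
\begin{equation}\label{eq:ordQ}
\ord_pQ=\deg_pg-3.
\end{equation}
As above, $\Res_p\eta=0$. If $\deg_pg\ge2$, the end is planar and $\Res_p\Phi=0$. If $\deg_pg=1$, it is catenoidal. In that case $2Q=(\varrho x^{-2}+\cdots)\,dx^2$ in a coordinate $x$ centered at $p$, and $\Res_p(g\eta)=-\varrho$. Since $f$ is single-valued, we obtain
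\begin{equation}\label{eq:flux}
\Res_p\Phi=\varrho\,\nu(p),\qquad\varrho\in\R\setminus\{0\}.
\end{equation}

\subsection{Linearization of minimal Darboux transformations}
By~\cite{HH,MRT}, the minimal Darboux transforms $\hat f$ of $f$ with parameter $t\in\R\setminus\{0\}$ have the same Hopf differential as $f$, and their Gauss maps are the solutions of
\begin{equation}\label{eq:riccati}
g'\hat g'=tq(\hat g-g)^2.
\end{equation}
The surface itself is
\begin{equation}\label{eq:position}
\hat f=f-\frac{\hat\nu-\nu}{t|\hat\nu-\nu|^2};
\end{equation}
see~\cite[(2.8), (2.9)]{TY}. An \emph{$n$-fold transform} is the result of $n$ successive transformations, performed locally and continued analytically. We associate with $(g,q)$ the operators
\[
\delta y=\frac{y'}{g'},\qquad Ly=\frac{g'}q(\delta y)',
\]
and note that $\ker L=\langle1,g\rangle$. Angle brackets denote the complex linear span.

\begin{lemma}\label{lem:step}
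Near a generic point, the solutions of~\eqref{eq:riccati} are the functions $\hat g=g-y/\delta y$ with $Ly=ty$ and $y\ne0$. If $\hat L$ is the operator of $(\hat g,q)$, then the first-order operator $Tv=v+(\hat g-g)\delta v$ satisfies
\[
Ty=0,\qquad T1=1,\qquad Tg=\hat g,\qquad TL=\hat LT.
\]
\end{lemma}
\begin{proof}
From $(\delta y)'=tqy/g'$ we get $\hat g'=y(\delta y)'/(\delta y)^2=tq(\hat g-g)^2/g'$. The values of $y$ and $\delta y$ at one point are arbitrary, so every solution arises in this way. Only the last identity for $T$ requires a computation. By~\eqref{eq:riccati},
\[
\frac{(Tv)'}{\hat g'}=\delta v+\frac{Lv}{t(\hat g-g)},\qquad
\left(\frac{(Tv)'}{\hat g'}\right)'=\frac{g'\bigl(Lv+(\hat g-g)\delta Lv\bigr)}{t(\hat g-g)^2}=\frac q{\hat g'}\,TLv.\qedhere
\]
\end{proof}

\section{Superposition principle for any number of transformations}\label{sec:super}
In this section, the seed $f$ is an immersion of a simply connected domain $U\subset\C$ on which $g$ is finite. A rotation achieves this near any point of a nonplanar minimal surface. Then $h$ is holomorphic and has no zeros, while $q$ and $g'$ may vanish.

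The equation $(L-t)y=v$ is equivalent to the linear system
\begin{equation}\label{eq:system}
y'=g'\,\delta y,\qquad(\delta y)'=-h(ty+v).
\end{equation}
If $v$ is holomorphic on $U$, every local solution $(y,\delta y)$ therefore extends holomorphically to $U$, and its value at any point can be prescribed. In particular, a finite-dimensional $L$-invariant space consists of holomorphic functions on $U$.

We call such a space $V$ \emph{admissible} if the eigenvalues of $L|_V$ are real and nonzero. Then $V\cap\langle1,g\rangle=0$. Let $W(V)$ be the Wronskian of a fixed basis of $V$, and let $W(V,v)$ be the Wronskian of this basis followed by $v$. Set
\begin{equation}\label{eq:crum}
T_Vv=\frac{W(V,v)}{W(V,1)},\qquad g_V=T_Vg.
\end{equation}
Thus $T_V$ is the unique operator of order $\dim V$ which annihilates $V$ and fixes~$1$. The following is Crum's theorem~\cite{Crum} in our setting.

\begin{proposition}\label{prop:crum}
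The Gauss maps of the $n$-fold transforms of $f$ with parameters $t_1,\dots,t_n$ are exactly the functions $g_V$, where $V$ is admissible with these eigenvalues, counted with multiplicity. The operator $L_V$ of $(g_V,q)$ satisfies $T_VL=L_VT_V$. The corresponding surface $f_V$, determined up to translation, is single-valued on $U$ minus a discrete set.
\end{proposition}
\begin{proof}
We use induction on $n$. Suppose that the assertions hold for $V$, and let $\tilde V=V\oplus\langle y\rangle$ with $(L-t)y\in V$. Then $T_Vy$ is an eigenfunction of $L_V$ with eigenvalue $t$. Let $T$ be the operator which Lemma~\ref{lem:step} associates with it. The product $TT_V$ has order $n+1$, annihilates $\tilde V$ and fixes $1$, so it equals $T_{\tilde V}$. Hence $g_{\tilde V}$ is a transform of $g_V$ with parameter $t$, and $T_{\tilde V}L=L_{\tilde V}T_{\tilde V}$. Every admissible space is reached in this way, with its eigenvalues in any order.

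Conversely, near a generic point every eigenfunction of $L_V$ with eigenvalue $t$ can be written as $T_Vy$. Then $(L-t)y\in\ker T_V=V$, so every transform of $g_V$ is of the form $g_{\tilde V}$. Finally, all intermediate Gauss maps are meromorphic on $U$, and~\eqref{eq:position} shows that $f_V$ is single-valued.
\end{proof}

If $V$ contains the two-dimensional space $\ker(L-t)$, then $T_V=T_{(L-t)V}\circ(1-L/t)$ by the uniqueness of $T_V$. Hence $g_V=g_{(L-t)V}$, that is, two of the transformations cancel. We therefore lose no surfaces by assuming that $V$ is \emph{reduced}, in the sense that $L|_V$ has one Jordan block for each eigenvalue.

Let $V$ be reduced, with distinct eigenvalues $t_i$ of multiplicities $n_i$, where $\sum n_i=n$. Choose a Jordan basis with $(L-t_i)y_{i,j}=y_{i,j-1}$ and $y_{i,-1}=0$, and put
\begin{equation}\label{eq:jets}
Y_i(z,t)=\sum_{j=0}^{n_i-1}y_{i,j}(z)(t-t_i)^j,\qquad\text{so that}\qquad LY_i\equiv tY_i\pmod{(t-t_i)^{n_i}}.
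\end{equation}
If $n_i=1$, then $g^i=g-Y_i/\delta Y_i$ is a single transform of $g$. In general, $g^i$ is the jet of order $n_i-1$ at $t_i$ of a family of single transforms with parameter $t$. By~\eqref{eq:system}, these jets can be prescribed at any one point, and they determine $V$. They are the initial values of $f_V$.

\subsection{Ends of the iterated transform}
We now describe $f_V$ at a point $p\in U$ in terms of the initial values at $p$. The following is the linearized form of the classical Cauchy interpolation problem.

\begin{definition}\label{def:interp}
A pair $(A,B)\ne(0,0)$ of polynomials in $t$ is \emph{interpolating} at $p$ if, for all $i$,
\begin{equation}\label{eq:interp}
B(t)\,\delta Y_i(p,t)\equiv A(t)\,(g\,\delta Y_i-Y_i)(p,t)\pmod{(t-t_i)^{n_i}}.
\end{equation}
Its degree is $\max(\deg A,\deg B)$; common zeros are allowed. Let $d$ be the least degree of an interpolating pair, and call $r=n-2d$ the \emph{defect} at $p$. Choose an interpolating pair of degree $d$, with $(B/A)(\infty)=g(p)$ if this is possible, and set $R_p=B/A$.
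\end{definition}

For distinct parameters, \eqref{eq:interp} says that $B(t_i)=g^i(p)A(t_i)$, which is read as $A(t_i)=0$ when $g^i(p)=\infty$. The constant $R_p\equiv\infty$ is allowed. Since~\eqref{eq:interp} consists of $n$ linear conditions, $r\ge0$.

\begin{theorem}\label{thm:main}
Let $V$ be a reduced admissible space, let $p\in U$, and put $m=\ord_pq\ge0$. Then $R_p$ does not depend on the choice in Definition~\ref{def:interp}, and
\[
g_V(p)=R_p(0).
\]
Moreover, $f_V$ has at $p$
\begin{enumerate}
\item[(a)] a regular point, if $r=0$;
\item[(b)] a complete planar end of multiplicity $(m+2)r-1$, if $r\ge1$ and $R_p(\infty)=g(p)$;
\item[(c)] a complete planar end of multiplicity $(m+2)(r-2)+1$, if $r\ge2$ and $R_p(\infty)\ne g(p)$;
\item[(d)] a branch point of order $m$, regular for $m=0$, if $r=1$ and $R_p(\infty)\ne g(p)$.
\end{enumerate}
\end{theorem}

We first compute the local degree of $g_V$ from the vanishing orders of the elements of $V$.

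\begin{lemma}\label{lem:orders}
Put $M=m+2$ and $E=V\oplus\langle1,g\rangle$. There are integers $a,b\ge0$ with $a+b=n$ such that the orders at $p$ of the nonzero elements of $V$ form the set
\begin{equation}\label{eq:orders}
\{jM:0\le j<a\}\cup\{jM-1:1\le j\le b\}.
\end{equation}
The space $E$ contains functions $v_0$ and $v_1$ of orders $aM$ and $(b+1)M-1$. The quotient $T_Vv_1/T_Vv_0$ is a M\"obius transform of $g_V$ and has order $\ord_pv_1-\ord_pv_0$ at $p$. In particular,
\begin{equation}\label{eq:degree}
\deg_pg_V=|(b-a+1)M-1|.
\end{equation}
\end{lemma}
\begin{proof}
We have $\ord_pg'=M-2$ and $Ly=-h^{-1}(\delta y)'$. If $y$ has order $o\ne0$, then $\delta y$ has order $o-M+1$. Hence
\begin{equation}\label{eq:drop}
\ord_pLy=\ord_py-M\qquad\text{unless }\ord_py\in\{0,M-1\}.
\end{equation}
The orders occurring in an invariant space are nonnegative, and their number is the dimension of the space. By~\eqref{eq:drop}, repeated subtraction of $M$ leads from any of them, through orders that also occur, to $0$ or $M-1$. This proves~\eqref{eq:orders}, and the same description holds for $E$ with some integers $a',b'$. Since $LE=V$, \eqref{eq:drop} gives $a'\le a+1$ and $b'\le b+1$. Both are equalities because $a'+b'=n+2$. Thus $v_0$ and $v_1$ exist, and they form a basis of $E/V$.

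It follows that $T_Vv_0,T_Vv_1$ form a basis of $T_VE=\langle1,g_V\rangle$, so their quotient is a M\"obius transform of $g_V$. The Wronskian of $l$ functions with distinct orders $o_1,\dots,o_l$ has order $\sum o_j-l(l-1)/2$. Therefore $W(V,v_1)/W(V,v_0)$ has order $(b-a+1)M-1$. This number is nonzero because $M\ge2$, and~\eqref{eq:degree} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have to recover $a$ and $b$ from the interpolation problem. For $j\ge0$, define integers and linear functionals on $E$ by
\[
o_{2j}=jM,\quad o_{2j+1}=(j+1)M-1,\qquad
\ell_{2j}(y)=(L^jy)(p),\quad\ell_{2j+1}(y)=(\delta L^jy)(p).
\]
Then $o_0<o_1<\cdots$, and~\eqref{eq:drop} shows that
\begin{equation}\label{eq:triangular}
\ord_py=o_j\quad\Longrightarrow\quad\ell_0(y)=\dots=\ell_{j-1}(y)=0,\quad\ell_j(y)\ne0.
\end{equation}
The first index $\rho$ for which $o_\rho$ is missing from~\eqref{eq:orders} is $\rho=\min(2a,2b+1)$. By~\eqref{eq:triangular}, the restrictions of $\ell_0,\dots,\ell_{\rho-1}$ to $V$ are independent, and $\ell_\rho$ vanishes on their common kernel in $V$. Consequently, among the nontrivial formal combinations of the $\ell_j$ that vanish on $V$, the least possible highest index is $\rho$. The combination attaining it is unique up to a factor.

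Every combination of the $\ell_j$ can be written as
\[
\Lambda(y)=(A(L)y)(p)+(\delta C(L)y)(p)
\]
with polynomials $A,C$, and its highest index is $\max(2\deg A,2\deg C+1)$. By~\eqref{eq:jets}, $\Lambda$ vanishes on $V$ exactly when
\[
A(t)Y_i(p,t)+C(t)\,\delta Y_i(p,t)\equiv0\pmod{(t-t_i)^{n_i}}
\]
for all $i$. With $B=C+g(p)A$, this is~\eqref{eq:interp}. A pair $(A,B)$ of degree $d'$ corresponds to highest index $2d'$ if $(B/A)(\infty)=g(p)$, and to $2d'+1$ otherwise. Definition~\ref{def:interp} therefore selects the combination with highest index $\rho$, and $R_p$ is well defined. Furthermore, $d=\min(a,b)$ and $r=|b-a|$, and $R_p(\infty)=g(p)$ holds exactly when $a\le b$. Thus~\eqref{eq:degree} becomes
\[
\deg_pg_V=\begin{cases}(r+1)M-1,&R_p(\infty)=g(p),\\(r-1)M+1,&R_p(\infty)\ne g(p),\end{cases}
\]
where $r\ge1$ in the second case. Assertions (a)--(d) now follow from Lemma~\ref{lem:local} and Proposition~\ref{prop:crum}.

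It remains to find $g_V(p)$. Let $\Lambda$ be the selected combination. One of $v_0,v_1$ has order $o_\rho$; call it $v_-$, and call the other one, which has higher order, $v_+$. By~\eqref{eq:triangular}, $\Lambda(v_-)\ne0$ and $\ker\Lambda|_E=V\oplus\langle v_+\rangle$. The numbers $\Lambda(1)=A(0)$ and $\Lambda(g)=B(0)$ are therefore not both zero, and $A(0)g-B(0)$ is congruent modulo $V$ to a nonzero multiple of $v_+$. By Lemma~\ref{lem:orders}, the M\"obius transform $(A(0)g_V-B(0))/T_Vv_-$ of $g_V$ vanishes at $p$. Hence $g_V(p)=B(0)/A(0)$.
\end{proof}

Away from umbilics, the ends can also be located with the Wronskian.

\begin{corollary}\label{cor:odd}
If $q(p)\ne0$, there is an integer $k\in\{0,\dots,n\}$ such that
\[
\deg_pg_V=2k+1,\qquad\ord_pW(V)=\frac{k(k+1)}2.
\]
The point $p$ is regular if $k=0$, and is a planar end of multiplicity $2k-1$ otherwise. We have $k=n$ if and only if all elements of $V$ vanish at $p$. Enlarging $V$ by one dimension changes $k$ by at most~$1$.
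\end{corollary}
\begin{proof}
Here $M=2$. Put $k=\max(b-a,a-b-1)$ and apply~\eqref{eq:degree} and Lemma~\ref{lem:local}. The order of $W(V)$ is $a(a-1)+b^2-n(n-1)/2=(b-a)(b-a+1)/2$. The equality $k=n$ means $a=0$. Enlarging $V$ increases one of $a,b$ by~1.
\end{proof}

\begin{remark}[Sharpness]
Let $R$ be any rational function of degree $d\le n/2$, and take its jets at the $t_i$ as initial values at $p$. Write $R=B/A$ in lowest terms. For an interpolating pair $(\tilde A,\tilde B)$ of smaller degree, $A\tilde B-\tilde AB$ would have $n$ zeros and degree less than $n$, so $R=\tilde B/\tilde A$, which is impossible. The same count gives $R_p=R$ if $2d<n$. Thus, for every seed and all parameters, each alternative in Theorem~\ref{thm:main} with $r\le n$ and $r\equiv n\pmod 2$ occurs. The largest multiplicity is $(m+2)n-1$. If $n$ is even, $f_V$ has no branch points. If $n$ is odd, it is never regular over an umbilic.
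\end{remark}

\begin{remark}[Comparison with \cite{TY}]\label{rem:compare}
Let $n=2$ and $t_1\ne t_2$. At a generic point, $R_p$ is the M\"obius transformation sending $\infty,t_1,t_2$ to $g,g^1,g^2$. The cross ratio of $(g,g^1,g_V,g^2)$ is therefore that of $(\infty,t_1,0,t_2)$, namely $t_2/t_1$, and $g_V$ is the function $g^{12}$ of~\cite{TY}. We have $r=2$ exactly when $g^1(p)=g^2(p)$. The multiplicity is then $2m+3$ if this value is $g(p)$, and $1$ otherwise. For $m=0$ this is~\cite[Proposition 3.9 and Corollary 3.11]{TY}.
\end{remark}

\begin{remark}[Equal parameters]\label{rem:equal}
For two transformations with the same parameter $t_1$, the case raised in~\cite[Remark 3.6]{TY}, let $g^t$ be a family of single transforms. At a generic point $1/(R_p(t)-g(p))$ is affine in $t$, and so
\[
\frac1{g_V-g}=\left.\Bigl(1-t\frac{\partial}{\partial t}\Bigr)\frac1{g^t-g}\right|_{t=t_1}.
\]
The ends are the points $p$ for which $t\mapsto g^t(p)\in\mathbb{CP}^1$ is critical at $t_1$. Their multiplicities are as in Remark~\ref{rem:compare}.
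\end{remark}

\section{Examples}\label{sec:examples}
From now on $q=1$. We first give an example with a repeated parameter, and then study the transforms of the catenoid in detail.

\begin{example}[Enneper surface]
For $g=z$ we have $L=\partial^2$. The odd solutions of $(L-1)^ny=0$ form a reduced admissible space of dimension $n$. By Corollary~\ref{cor:odd}, $n$ transformations with the single parameter $t=1$ thus create an end of multiplicity $2n-1$ at $z=0$. For $n=2$ we have $V=\langle\sinh z,z\cosh z\rangle$ and
\[
g_V=z-\frac{2\sinh^2z}{\sinh z\cosh z+z},\qquad W(V)=\sinh z\cosh z-z.
\]
Since $W(V)'=2\sinh^2z$, the zeros of $W(V)$ other than $0$ are simple, and the corresponding ends are embedded.
\end{example}

\begin{example}[Catenoid]
Let $g=\zeta=e^z$ on $U=\C$, so that $e^{-z/2}Le^{z/2}=\partial^2-\frac14$. For distinct integers $\lambda_1,\dots,\lambda_n\ge2$ and $c\in(\C^*)^n$, put
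\[
\psi_i=e^{-\lambda_iz/2}-c_ie^{\lambda_iz/2},\qquad N=\lambda_1+\dots+\lambda_n.
\]
The space $V=e^{z/2}\langle\psi_1,\dots,\psi_n\rangle$ is admissible, with $t_i=(\lambda_i^2-1)/4$. We write $f_{\lambda,c}=f_V$ and $g_{\lambda,c}=g_V$. The case $n=0$ is the catenoid itself.

For $I\subset\{1,\dots,n\}$, let $\lambda_I=\sum_{i\in I}\lambda_i$. Expanding the Wronskian multilinearly gives
\[
W(\psi_1,\dots,\psi_n)=e^{-Nz/2}\tau(\zeta),\qquad\tau(\zeta)=\sum_Ia_I\zeta^{\lambda_I},
\]
where $a_I$ is $\prod_{i\in I}(-c_i)$ times a nonzero Vandermonde determinant. Thus $\deg\tau=N$ and $\tau(0)\ne0$. Let $D_{\lambda,c}$ be the monic operator of order $n$ that annihilates all $\psi_i$. For $\mu\in\C$, the same expansion gives
\begin{equation}\label{eq:Psi}
\Psi_\mu:=2^nD_{\lambda,c}\,e^{\mu z/2}=e^{\mu z/2}\frac{\tau_\mu(\zeta)}{\tau(\zeta)},\qquad
\tau_\mu=\sum_Ia_I\zeta^{\lambda_I}\prod_{i\in I}(\mu-\lambda_i)\prod_{i\notin I}(\mu+\lambda_i).
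\end{equation}
By~\eqref{eq:crum},
\begin{equation}\label{eq:gauss}
g_{\lambda,c}=\frac{\Psi_1}{\Psi_{-1}}=\zeta\,\frac{\tau_1(\zeta)}{\tau_{-1}(\zeta)}.
\end{equation}
\end{example}

\subsection{Global properties of the transformed catenoids}
The roots of $\tau$ determine the planar ends and the total curvature.

\begin{proposition}\label{prop:global}
The distinct roots $\zeta_j$ of $\tau$ have orders $k_j(k_j+1)/2$ with $1\le k_j\le n$. The surface $f_{\lambda,c}$ is a complete minimal immersion of $\C^*\setminus\tau^{-1}(0)$ without umbilics. It has catenoidal ends at $\zeta=0,\infty$ and a planar end of multiplicity $2k_j-1$ at $\zeta_j$. Moreover,
\[
\sum_j\frac{k_j(k_j+1)}2=N,\qquad\int K\,dA=-4\pi\Bigl(1+\sum_jk_j\Bigr).
\]
\end{proposition}
\begin{proof}
All intermediate Gauss maps are rational in $\zeta$, so $f_{\lambda,c}$ is single-valued by~\eqref{eq:position}. Corollary~\ref{cor:odd} describes it at every point of $\C^*$. Since $\lambda_i\ne1$, the polynomials $\tau_{\pm1}$ have degree $N$ and nonzero constant terms. Hence $g_{\lambda,c}$ has a simple zero at $0$ and a simple pole at $\infty$. As $2Q=d\zeta^2/\zeta^2$, these points are complete catenoidal ends. The Riemann--Hurwitz formula now gives $2\deg g_{\lambda,c}-2=\sum2k_j$.
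\end{proof}

\begin{remark}
Let $n\ge1$. By Corollary~\ref{cor:odd}, the planar ends of multiplicity $2n-1$ are the common solutions of $c_i\zeta^{\lambda_i}=1$. There are either none or exactly $d_0=\gcd(\lambda_1,\dots,\lambda_n)$ of them. In the latter case they are the only planar ends if and only if $N=d_0n(n+1)/2$, that is, $\{\lambda_i\}=\{d_0,2d_0,\dots,nd_0\}$. For $n=2$ we recover~\cite[Proposition 4.9]{TY}.
\end{remark}

We next show that the odd multiplicities can be prescribed freely. The first step produces one end of given multiplicity; compare the configurations with one multiple line in~\cite{FJ}.

\begin{lemma}\label{lem:block}
For each $k\ge1$, there are integers $\lambda_1<\dots<\lambda_k$, with $\lambda_1$ as large as desired, such that for $c=(1,\dots,1)$ all roots of $\tau$ other than $\zeta=1$ are simple.
\end{lemma}
\begin{proof}
For $k=1$ we have $\tau=1-\zeta^{\lambda_1}$. Suppose that $\lambda_1,\dots,\lambda_k$ have been chosen, and append an integer $\mu>\lambda_k$. By~\eqref{eq:Psi}, the new polynomial is a constant multiple of
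\[
\tilde\tau=\tau_{-\mu}-\zeta^\mu\tau_\mu.
\]
By the last assertion of Corollary~\ref{cor:odd}, a root of $\tilde\tau$ that is not a root of $\tau$ is simple. It therefore suffices to choose $\mu$ so that $\tilde\tau(\zeta_0)\ne0$ for all roots $\zeta_0\ne1$ of $\tau$.

At such a root, \eqref{eq:Psi} gives
\[
\tau_\mu(\zeta_0)=-2\zeta_0\frac{d\tau}{d\zeta}(\zeta_0)\,\mu^{k-1}+O(\mu^{k-2}),
\]
and the leading coefficient is nonzero. Hence $\tau_{-\mu}(\zeta_0)/\tau_\mu(\zeta_0)\to(-1)^{k-1}$ as $\mu\to\infty$. If $|\zeta_0|\ne1$, every large $\mu$ works. By Dirichlet's approximation theorem, there is a sequence of integers $l\to\infty$ along which $\zeta_0^l\to1$ for all the roots with $|\zeta_0|=1$. Take $\mu=l$ if $k$ is even, and $\mu=l+1$ if $k$ is odd. Then $\zeta_0^\mu$ tends to $1$ or to $\zeta_0$, respectively, and in both cases the limit differs from $(-1)^{k-1}$.
\end{proof}

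We combine several such blocks by placing them far apart along the catenoid, as one does with solitons.

\begin{theorem}\label{thm:realize}
\leavevmode
\begin{enumerate}
\item[(i)] For any positive integers $k_1,\dots,k_s$, there is a surface $f_{\lambda,c}$ with $n=k_1+\dots+k_s$ which has $s$ planar ends of multiplicities $2k_1-1,\dots,2k_s-1$, and whose other ends are all embedded.
\item[(ii)] For every $\lambda$, all ends of $f_{\lambda,c}$ are embedded for $c$ in a nonempty Zariski open subset of $(\C^*)^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Divide the indices into blocks $J_1,\dots,J_s$ of sizes $k_1,\dots,k_s$. Choose distinct $\lambda_i$ so that each block is as in Lemma~\ref{lem:block}. For small $\epsilon>0$ and $\gamma\in(\C^*)^n$, put $c_i=\gamma_i\epsilon^{\beta\lambda_i}$ for $i\in J_\beta$.

Fix $\alpha\in\{1,\dots,s\}$ and use the coordinate $x=z+\alpha\log\epsilon$. For $i\in J_\beta$, the function $\psi_i$ is a constant multiple of
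\[
\psi_i^\alpha=\begin{cases}
e^{-\lambda_ix/2}-\gamma_i\epsilon^{(\beta-\alpha)\lambda_i}e^{\lambda_ix/2},&\beta\ge\alpha,\\
e^{\lambda_ix/2}-\gamma_i^{-1}\epsilon^{(\alpha-\beta)\lambda_i}e^{-\lambda_ix/2},&\beta<\alpha.
\end{cases}
\]
Let $D_\alpha$ be the monic operator whose kernel is spanned by the $\psi_i^\alpha$ with $i\notin J_\alpha$. At $\epsilon=0$ these functions are distinct exponentials, so their Wronskian has no zeros. For $x$ in a bounded set, the coefficients of $D_\alpha$ are therefore holomorphic in $(x,\epsilon,\gamma)$ near $\epsilon=0$. At $\epsilon=0$ we have $D_\alpha=P_\alpha(\partial)$, where $P_\alpha$ is a polynomial independent of $\gamma$, and $P_\alpha(\pm\lambda_i/2)\ne0$ for $i\in J_\alpha$.

Consider the $n$ equations
\begin{equation}\label{eq:glue}
(D_\alpha\psi_i^\alpha)\big|_{x=0}=0\qquad(i\in J_\alpha,\ \alpha=1,\dots,s).
\end{equation}
At $\epsilon=0$ they read $P_\alpha(-\lambda_i/2)=\gamma_iP_\alpha(\lambda_i/2)$. By the implicit function theorem, they have a solution $\gamma(\epsilon)\in(\C^*)^n$ that is holomorphic near $\epsilon=0$.

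For small $\epsilon>0$, the transform of the catenoid by the indices outside $J_\alpha$ is regular at $x=0$. Its Gauss map is finite there, since $P_\alpha(-1/2)\ne0$. By the proof of Proposition~\ref{prop:crum}, $f_{\lambda,c}$ is the transform of this surface by the span of the functions $D_\alpha\psi_i^\alpha/D_\alpha e^{-x/2}$ with $i\in J_\alpha$. They all vanish at $x=0$ by~\eqref{eq:glue}. By Corollary~\ref{cor:odd}, $\zeta=\epsilon^{-\alpha}$ is an end of multiplicity $2k_\alpha-1$, and hence a root of $\tau$ of order $k_\alpha(k_\alpha+1)/2$.

To find the other roots, we use the factorization
\[
W(\psi_1^\alpha,\dots,\psi_n^\alpha)=\pm W(\psi_i^\alpha:i\notin J_\alpha)\,W(D_\alpha\psi_i^\alpha:i\in J_\alpha).
\]
As $\epsilon\to0$, it converges locally uniformly in $x$ to a function without zeros times $\tau^\alpha(e^x)$, where $\tau^\alpha$ is the polynomial of the block $J_\alpha$ in Lemma~\ref{lem:block}. This polynomial has a root of order $k_\alpha(k_\alpha+1)/2$ at $1$. By Hurwitz's theorem, each of its other roots gives a simple root of $\tau$ with $|\zeta|\asymp\epsilon^{-\alpha}$. For small $\epsilon$, the roots found for different $\alpha$ are distinct, and their orders add up to $\sum_\alpha\deg\tau^\alpha=N$. Thus $\tau$ has no further roots.

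(ii) With blocks of size one, the argument applies to every $\lambda$. Hence the discriminant of $\tau$ is a nonzero polynomial in $c$.
\end{proof}

\subsection{A characterization of the transformed catenoids}
We now prove that the family $f_{\lambda,c}$ is exhaustive in two senses.

\begin{theorem}\label{thm:classify}
\leavevmode
\begin{enumerate}
\item[(i)] Let $f$ be a complete connected oriented minimal immersion of finite total curvature whose ends are embedded and not all planar. Its Hopf differential has no zeros on $\overline\Sigma$ if and only if, up to a similarity and a change of coordinate, $f=f_{\lambda,c}$ and $\tau$ has simple roots.
\item[(ii)] Every $2\pi\ii$-periodic iterated transform of the catenoid is congruent to some $f_{\lambda,c}$, after a translation of $z$. Here repeated parameters and non-periodic intermediate surfaces are allowed.
\end{enumerate}
In both cases the set $\{\lambda_1,\dots,\lambda_n\}$ is determined by the surface.
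\end{theorem}

By~\eqref{eq:ordQ}, the condition in (i) says that $f$ has no umbilics and that its Gauss map has local degree at most 3 at the ends. For the proof we pass to Schr\"odinger operators. For a nonconstant meromorphic function $G$ on $\C$, put
\[
\phi=(G')^{-1/2},\qquad w_G=\frac{\phi''}\phi-\frac14,\qquad H_G=\partial^2-w_G.
\]
Since $-2\phi''/\phi$ is the Schwarzian derivative of $G$, the function $w_G$ is meromorphic and M\"obius invariant, and its poles are the branch points of $G$. If $L_G$ is the operator of $(G,1)$, then
\begin{equation}\label{eq:schro}
H_G-\tfrac14=\phi L_G\phi^{-1},\qquad\ker\bigl(H_G-\tfrac14\bigr)=\langle\phi,G\phi\rangle.
\end{equation}

We call a nonzero differential operator $D$ with coefficients meromorphic on $\C$ an \emph{intertwiner} for $G$ if $H_GD=D\partial^2$. If $D$ has order $l$, the coefficients of $\partial^{l+1}$ in this identity show that the leading coefficient of $D$ is constant. Let $V$ be any admissible space for the catenoid and $G=g_V$. By Proposition~\ref{prop:crum} and~\eqref{eq:schro}, the operator $\phi T_Ve^{z/2}$ satisfies the intertwining identity locally. Hence the monic operator with kernel $e^{-z/2}V$ is an intertwiner for $g_V$. In particular, $H_G\Psi_\mu=\frac14\mu^2\Psi_\mu$ for $G=g_{\lambda,c}$.

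The geometric input is the next lemma. It shows that the period condition at an embedded planar end implies the condition for trivial monodromy in~\cite{DG}.

\begin{lemma}\label{lem:laurent}
Let $z_0$ be an embedded planar end of a minimal surface with data $(G,1)$, and put $x=z-z_0$. Then $w_G=2x^{-2}+w_0+O(x^2)$ for some constant $w_0$. Every meromorphic solution of $H_G\Psi=\frac14\mu^2\Psi$ has the form
\begin{equation}\label{eq:expansion}
\Psi=\alpha\Bigl(\frac1x-\frac12\Bigl(w_0+\frac{\mu^2}4\Bigr)x\Bigr)+O(x^2),\qquad\alpha\in\C.
\end{equation}
\end{lemma}
\begin{proof}
Rotate so that $G(z_0)=0$. Then $G'$ has a double zero, and $\phi$ is a constant multiple of $x^{-1}(1+b_1x+b_2x^2+b_3x^3+\cdots)$. Since $\eta=-\phi^2dz$ has no residue, $b_1=0$. Therefore
\[
\frac{\phi''}\phi=\frac2{x^2}\cdot\frac{1+b_3x^3+O(x^4)}{1+b_2x^2+b_3x^3+O(x^4)}=\frac2{x^2}-2b_2+O(x^2).
\]
The exponents of the equation for $\Psi$ are $-1$ and $2$. Comparing the coefficients of $x^{-2}$ and $x^{-1}$ gives~\eqref{eq:expansion}.
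\end{proof}

The following two lemmas adapt the known description of trigonometric potentials with trivial monodromy~\cite{Berest,CFV}. The first uses the invariance of a space of Laurent series, an argument of Chalykh presented in~\cite[Section 3]{CFV}.

\begin{lemma}\label{lem:exist}
Suppose that $w_G$ is a rational function of $\zeta$ which vanishes at $0$ and $\infty$, and that $w_G=2x^{-2}+w_j+O(x^2)$ at each pole $\zeta_j=e^{z_j}$, where $x=z-z_j$. Then $G$ has an intertwiner.
\end{lemma}
\begin{proof}
Consider the functions
\[
\Psi=e^{\mu z/2}\Bigl(\beta_0+\sum_{j\ge1}\frac{\beta_j\zeta_j}{\zeta-\zeta_j}\Bigr).
\]
The constant terms of their Laurent series at the $z_j$ vanish exactly when
\begin{equation}\label{eq:linear}
\frac{\mu-1}2\beta_j+\sum_{l\ge1,\ l\ne j}\frac{\zeta_l}{\zeta_j-\zeta_l}\beta_l=-\beta_0\qquad(j\ge1).
\end{equation}
The determinant of the left-hand side is a nonzero polynomial in $\mu$. Taking it as $\beta_0$, we obtain a solution in which all $\beta_j$ are polynomials in $\mu$.

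If $\Psi=\alpha x^{-1}+\alpha'x+O(x^2)$, then $H_G\Psi=-(2\alpha'+w_j\alpha)x^{-1}+O(x)$. Hence $(H_G-\mu^2/4)\Psi$ is again a function of the above form satisfying~\eqref{eq:linear}. Its coefficient $\beta_0$ is zero, because $w_G$ vanishes at $\infty$. It therefore vanishes for generic $\mu$, and so for all $\mu$. Since $\Psi$ is $e^{\mu z/2}$ times a polynomial in $\mu$, we can write $\Psi=De^{\mu z/2}$ with a nonzero differential operator $D$ independent of $\mu$. Then $H_GD-D\partial^2$ annihilates all exponentials and is thus zero.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $G$ is $2\pi\ii$-periodic and has an intertwiner, then $G$ is a M\"obius transform of some $g_{\lambda,c}$. The pairs $(\lambda_i,c_i)$ are unique up to order.
\end{lemma}
\begin{proof}
Let $D$ be a monic intertwiner of least order. It is unique, since the difference of two would have lower order. Hence $D$ commutes with the shift $S\colon z\mapsto z+2\pi\ii$. Its local kernel $\mathcal K$ is invariant under $\partial^2$, so it consists of exponential polynomials, and it is invariant under $S$. It contains no function $e^{\kappa z}$ with $\kappa\in\C$. Otherwise $D=D_1(\partial-\kappa)$, and $D_1$ would be an intertwiner of lower order.

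It follows that each eigenspace of $\partial^2$ on $\mathcal K$ is a line. The eigenvalue $0$ does not occur, since $S-1$ maps a nonconstant affine function to a nonzero constant. Thus each eigenspace is spanned by a function $\psi=e^{-\lambda z/2}-ce^{\lambda z/2}$ with $\lambda,c\ne0$. Invariance under $S$ forces $\lambda\in\mathbb Z$, and we may take $\lambda>0$.

Put $\chi=e^{-\lambda z/2}+ce^{\lambda z/2}\notin\mathcal K$. A solution $\tilde\psi$ of $(\partial^2-\lambda^2/4)\tilde\psi=\psi$ differs from $-z\chi/\lambda$ by an element of $\langle\psi,\chi\rangle$, so
\begin{equation}\label{eq:shift}
(-1)^\lambda S\tilde\psi=\tilde\psi-\frac{2\pi\ii}\lambda\chi.
\end{equation}
Hence $\tilde\psi\notin\mathcal K$, and $\partial^2$ is diagonalizable on $\mathcal K$. If $\lambda=1$, then $D\tilde\psi$ and $D\chi\ne0$ lie in $\ker(H_G-\frac14)$. Their quotient is periodic by~\eqref{eq:schro}, whereas by~\eqref{eq:shift} the shift changes it by $-2\pi\ii$. Therefore $\lambda\ge2$, and $D=D_{\lambda,c}$ for some $(\lambda,c)$. The functions $\Psi_{\pm1}$ form a basis of $\ker(H_G-\frac14)$, and the first assertion follows from~\eqref{eq:gauss} and~\eqref{eq:schro}.

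Subtracting constant multiples of $D\partial^j$, we see that every intertwiner equals $DP(\partial)$ for a polynomial $P$. If $P$ is not constant, this operator annihilates an exponential. No operator $D_{\tilde\lambda,\tilde c}$ does so, and uniqueness follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
(i) The surfaces $f_{\lambda,c}$ have $2Q=d\zeta^2/\zeta^2$, which has no zeros. Conversely, suppose that $Q$ has no zeros, and denote the Gauss map by $G$. By~\eqref{eq:flux} and the residue theorem, there are at least two catenoidal ends, and each is a double pole of $Q$. The divisor of $Q$ has degree $4\operatorname{genus}(\overline\Sigma)-4\ge-4$. Hence the genus is zero and $Q$ has exactly two poles, which we place at $\zeta=0,\infty$. Then $2Q=\varrho\,d\zeta^2/\zeta^2$ with $\varrho$ real. Replacing $f$ by $f/\varrho$, we obtain $q=1$ in the coordinate $z=\log\zeta$.

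By~\eqref{eq:flux}, $\nu(0)+\nu(\infty)=0$. After a rotation, $G$ thus has a simple zero at $\zeta=0$ and a simple pole at $\infty$, so $w_G$ vanishes at both points. The branch points of $G$ are the planar ends. Lemmas~\ref{lem:laurent}--\ref{lem:kernel} show that $G$ is a M\"obius transform of some $g_{\lambda,c}$. The M\"obius transformation fixes $0$ and $\infty$, and so, for some $\alpha\in\C^*$,
\[
G(\zeta)=\alpha\,g_{\lambda,c}(\zeta)=g_{\lambda,\tilde c}(\alpha\zeta),\qquad\tilde c_i=c_i\alpha^{-\lambda_i}.
\]
The Gauss map and the Hopf differential determine $f$ up to translation. The roots of $\tau$ are simple by Proposition~\ref{prop:global}.

(ii) The Gauss map $G=g_V$ is periodic and has an intertwiner, so it is a M\"obius transform of some $g_{\lambda,c}$. In particular, it is rational in $\zeta$ and unbranched at $0,\infty$, which are therefore catenoidal ends. By Corollary~\ref{cor:odd} and Lemma~\ref{lem:local}, $\Phi$ has no other residues. Thus $\nu(0)+\nu(\infty)=0$, and we conclude as in (i).

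Finally, a surface determines $z$ up to translation, change of sign and complex conjugation. These changes do not affect the $\lambda_i$ in Lemma~\ref{lem:kernel}.
\end{proof}

\begin{remark}
By Theorems~\ref{thm:realize}(ii) and~\ref{thm:classify}, the surfaces in Theorem~\ref{thm:classify}(i) with $N$ planar ends form, up to similarity, one connected family for each partition of $N$ into distinct parts greater than~1. The assumption of a non-planar end is necessary. Indeed, Bryant's sphere with four embedded planar ends~\cite{Bryant} has a Gauss map of degree 3, which is branched simply at the ends and nowhere else, so its Hopf differential has no zeros.
\end{remark}

\subsection{Index and nullity}
The Morse index of a complete oriented minimal surface of finite total curvature is the number of negative eigenvalues of $-\Delta-|d\nu|^2$ on $\overline\Sigma$, for any conformal metric~\cite{FC}. The nullity is the dimension of the kernel of this operator, which consists of the bounded Jacobi functions. It is at least~3. We use two known results.
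\begin{itemize}
\item If the nullity exceeds 3, there is a nonzero meromorphic quadratic differential $\sigma$ on $\overline\Sigma$, with at most simple poles at the branch points of $g$ and no other poles, such that $\sigma/dg$, $g\sigma/dg$ and $g^2\sigma/dg$ have no residues (\cite[Theorem 5]{MR}; see also~\cite{EK}).
\item For a generic rational Gauss map of degree $d$, the index is $2d-1$~\cite{EK}.
\end{itemize}
The second result does not apply directly to $g_{\lambda,c}$, since none of its branch points is simple.

\begin{theorem}\label{thm:index}
A surface as in Theorem~\ref{thm:classify}(i), with zero-free Hopf differential and $N$ planar ends, has Morse index $2N+1$ and nullity~$3$.
\end{theorem}
\begin{proof}
We may assume that the Gauss map is $G=g_{\lambda,c}$. It has degree $N+1$, and its branch points are the $N$ simple roots $\zeta_j=e^{z_j}$ of $\tau$. Suppose that a differential $\sigma=\theta\,dz^2\ne0$ as above exists. Then $\theta$ is a rational function of $\zeta$ which vanishes to order at least 2 at $0$ and $\infty$. Let $l\ge2$ be its order at $\infty$.

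Near $z_j$, write $\theta=\theta_{-1}x^{-1}+\theta_0+\theta_1x+\cdots$ with $x=z-z_j$. Let $w_j$ be the constant term of $w_G$, and let $\alpha_j(\mu)$ be the coefficient $\alpha$ in~\eqref{eq:expansion} for $\Psi_\mu$. For all $\mu_1,\mu_2\in\C$,
\begin{equation}\label{eq:residue}
\Res_{z_j}\bigl(\theta\Psi_{\mu_1}\Psi_{\mu_2}\,dz\bigr)
=\alpha_j(\mu_1)\alpha_j(\mu_2)\Bigl(\theta_1-\theta_{-1}\Bigl(w_j+\frac{\mu_1^2+\mu_2^2}8\Bigr)\Bigr).
\end{equation}
The Wronskian $W(\Psi_{-1},\Psi_1)=\Psi_{-1}^2G'$ is a nonzero constant. Hence $\alpha_j(1)$ and $\alpha_j(-1)$ are not both zero. Moreover, $\theta\Psi_{-1}^2dz$ and $\theta\Psi_1^2dz$ are constant multiples of $\sigma/dG$ and $G^2\sigma/dG$, which have no residues. Thus $\theta_1=\theta_{-1}(w_j+\frac14)$, and~\eqref{eq:residue} vanishes whenever $\mu_1^2+\mu_2^2=2$.

Now choose $\mu_1=l+\ii\sqrt{l^2-1}$ and $\mu_2=\overline{\mu_1}$. Then $\mu_1^2+\mu_2^2=2$ and $\mu_1+\mu_2=2l$. By~\eqref{eq:Psi},
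\[
\theta\Psi_{\mu_1}\Psi_{\mu_2}\,dz=\theta\zeta^l\,\frac{\tau_{\mu_1}\tau_{\mu_2}}{\tau^2}\,\frac{d\zeta}\zeta
\]
is a rational one-form. It is holomorphic at $0$ and has no residues in $\C^*$. As $\zeta\to\infty$, the factor $\theta\zeta^l$ has a finite nonzero limit, and $\tau_{\mu_1}\tau_{\mu_2}/\tau^2\to\prod_i|\mu_1-\lambda_i|^2\ne0$. The residue at $\infty$ is therefore nonzero, which contradicts the residue theorem. Hence the nullity is~3.

The eigenvalues of $-\Delta-|d\nu|^2$ depend continuously on the rational map of degree $N+1$, and at least three of them are always zero. Since exactly three vanish at $G$, the index is constant near $G$. It therefore equals the generic value $2(N+1)-1$.
\end{proof}

The proof uses the expansion~\eqref{eq:expansion} at every planar end. It does not determine the index of the surfaces $f_{\lambda,c}$ with non-embedded ends.

\end{document}
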